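\documentclass{article}

\usepackage{amsmath,amsthm,amssymb,float}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{note}[theorem]{Note}

\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\FP}{\mathrm{FPdim}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\SL}{\mathrm{SL}}

\title{Twists of prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine which restrictions on the orders of the twists leave only finitely many modular fusion categories: a finite set of permitted orders, including $1$, does so if and only if it contains no prime. This follows from a sharpened Cauchy theorem. A modular fusion category without a twist of prime order is weakly integral and, when its dimensions are positive, it is a twisted double or a gauged semion category of an explicit kind. We also characterize the finite sets of roots of unity which contain the twists of infinitely many weakly integral modular fusion categories. As an application, the known finiteness theorem for categories with at most three twists holds with no restriction on the number of twists precisely when the Frobenius-Schur exponent is prime or equal to $4$.
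\end{abstract}

\tableofcontents

\section{Introduction}

Two classical theorems tie the order of a finite group $G$ to its elements. A.\ Cauchy proved that $G$ has an element of order $p$ for each prime $p$ dividing $|G|$, and E.\ Landau proved that only finitely many $G$ have a given number of conjugacy classes. The first theorem shows why the orders of the elements cannot replace the number of classes in the second. A set of orders which admits one nontrivial group contains a prime $p$, and then it admits every elementary abelian $p$-group.

For a modular fusion category $\C$, the part of the element orders is played by the orders of the \emph{twists} of the simple objects. Their least common multiple $N$ is the Frobenius-Schur exponent of $\C$. P.\ Bruillard, S.-H.\ Ng, E.\ Rowell and Z.\ Wang proved analogs of both classical theorems in \cite{BNRW}: $N$ and $\dim(\C)$ have the same prime divisors, and there are finitely many modular fusion categories of each rank. Their Cauchy theorem provides a twist whose order is divisible by $p$. In a group one would now pass to a power, but a power of a twist need not be a twist. The twists of the semion category, for instance, are $1$ and $i$. So it is not clear when a twist of prime order exists and, unlike for groups, the twists alone may determine $\C$ up to finitely many possibilities. The problem we address is when they do.

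Earlier work concerns very small sets of twists. Z.\ Wan and Y.\ Wang classified the modular fusion categories with $N=2$ \cite{WW}, of which there are infinitely many. A.\ Schopieray \cite{few} treated those with at most three distinct twists, and proved that for each $N$ only finitely many of them have exponent $N$ and omit an $N$th root of unity from their twists. To our knowledge the problem has remained open for four or more twists.

We solve it for every restriction on the orders of the twists. If $\Omega$ is a finite set of positive integers containing $1$, then only finitely many modular fusion categories have the orders of all their twists in $\Omega$ if and only if $\Omega$ contains no prime (Theorem \ref{thm:orders}). No unitarity or integrality is assumed. The reason is that a twist of prime order exists with few exceptions. A modular fusion category without one is weakly integral, and its objects of trivial twist form a symmetric subcategory $\B$ with $\dim(\C)/\dim(\B)^2\in\{1,2\}$ (Theorem \ref{thm:cauchy}). When the dimensions are positive we describe the exceptions completely (Theorem \ref{thm:char}). They are the twisted doubles $\mathcal{Z}(\Vect_G^\omega)$ with $\omega$ nontrivial on every subgroup of prime order, together with a parallel family built on the semion categories.

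One can also prescribe the twists themselves. A finite set $\Theta$ of roots of unity contains the twists of infinitely many weakly integral modular fusion categories if and only if it contains the group $\mu_p$ of $p$th roots of unity for some prime $p$ (Theorem \ref{thm:weak}). Without the integrality assumption we prove finiteness whenever $\Theta$ contains no coset of any $\mu_p$ (Theorem \ref{thm:coset}). In Section \ref{sec:few} we deduce that Schopieray's finiteness theorem holds for an exponent $N\geq2$, with no bound on the number of twists, if and only if $N$ is prime or $N=4$ (Theorem \ref{thm:exp}), and we settle the finiteness problem for every set of four twists (Theorem \ref{thm:four}). These criteria are collected in Figure \ref{fig:summary}. We do not decide every set $\Theta$; the remaining case is stated in Note \ref{note:open}.

\begin{figure}[H]
\centering
\begin{equation*}
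\begin{array}{|c|c|c|}
\hline\text{Categories} & \text{Permitted twists} & \text{Finitely many if and only if}\\\hline\hline
\text{all} & \text{orders in a finite set }\Omega\ni1 & \Omega\text{ contains no prime}\\\hline
\text{weakly integral} & \text{a finite set }\Theta & \Theta\text{ contains no }\mu_p\\\hline
\text{all} & \text{a set }\Theta\text{ with }|\Theta|\leq4 & \Theta\text{ contains no }\mu_p\\\hline
\text{exponent }N\geq2 & \text{proper subsets of }\mu_N & N\text{ is prime or }N=4\\\hline
\end{array}
\end{equation*}
\caption{Finiteness criteria for modular fusion categories}
\label{fig:summary}
\end{figure}

Several ingredients of the proofs have appeared before. The use of $S$-unit equations is from \cite{BNRW}, and the Galois action on higher Gauss sums is from \cite{NSW}. J.\ Dong and Schopieray \cite{DS} split Gauss sums according to twists and combine this with the balancing equation and de-equivariantization. Y.\ Meng, Schopieray and Z.\ Yu \cite{MSY} separate the primes in the modular representation and average Gauss sums to isolate the trivial twists, and the block of the $S$-matrix on the objects of trivial twist is studied in \cite{block}. The main new point is that a missing root of unity turns such averages into exact identities. These force equality in the triangle and Cauchy-Schwarz inequalities, which reduces the problem to the cohomology of finite groups.

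\section{Preliminaries}

All categories are over $\mathbb{C}$, and \cite{EGNO} is our general reference. Categories are counted up to braided equivalence. We write $C_m$ for the cyclic group of order $m$, $\mu_m$ for the group of $m$th roots of unity, and $\zeta_m:=\exp(2\pi i/m)$. The letters $p$ and $\ell$ always denote primes. A root of unity $x$ is uniquely a product of roots of unity $x_p$ of $p$-power order, its \emph{primary parts}.

\subsection{Modular fusion categories}

Let $\C$ be a modular fusion category, i.e.\ a nondegenerately braided spherical fusion category, and let $\Ob(\C)$ be its set of isomorphism classes of simple objects. Each $X\in\Ob(\C)$ has a dimension $d_X$, which is a nonzero real algebraic integer, and a twist $\theta_X$, which is a root of unity. We fix the notation
\begin{equation}
\Theta(\C):=\{\theta_X:X\in\Ob(\C)\},\qquad\Ob_1(\C):=\{X\in\Ob(\C):\theta_X=1\},
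\end{equation}
and let $N$ be the least positive integer with $\Theta(\C)\subset\mu_N$. The \emph{Gauss sums} of $\C$ are $\tau_j:=\sum_Xd_X^2\theta_X^j$, and $D:=\tau_0=\dim(\C)$. The number $\xi:=\tau_1/\sqrt{D}$ is a root of unity.

As in \cite[Section 3.1]{BK}, $S_{X,Y}$ is the trace of the double braiding of $X^\ast$ and $Y$. The matrix $S$ is symmetric and satisfies the balancing equation
\begin{equation}\label{eq:bal}
S_{X,Y}=\sum_{Z\in\Ob(\C)}N_{X^\ast,Y}^Z\,d_Z\,\frac{\theta_Z}{\theta_X\theta_Y}.
\end{equation}
Its entries lie in $\mathbb{Q}(\zeta_N)$ \cite[Proposition 5.7]{NS}. The characters of the Grothendieck ring are the maps $X\mapsto S_{X,Y}/d_Y$ for $Y\in\Ob(\C)$, so there is a simple object $F$ with
\begin{equation}\label{eq:FP}
S_{F,X}=d_F\,\FP(X)\qquad\text{for all }X\in\Ob(\C).
\end{equation}

We say $\C$ is \emph{pseudounitary} if $|d_X|=\FP(X)$ for all $X\in\Ob(\C)$, and \emph{weakly integral} if $\FP(\C)\in\mathbb{Z}$. A weakly integral category is pseudounitary and has $d_X^2\in\mathbb{Z}$ for all $X\in\Ob(\C)$ \cite[Propositions 8.21, 8.24 and 8.27]{ENO}.

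\begin{lemma}\label{lem:convex}
Let $\C$ be pseudounitary and $X,Y\in\Ob(\C)$. The real part of $S_{X,Y}/(d_Xd_Y)$ is at most $1$, with equality only if $X$ and $Y$ centralize one another.
\end{lemma}

\begin{proof}
Both $d$ and $|d|$ define characters of the Grothendieck ring, so $d_Z/(d_Xd_Y)>0$ for each simple summand $Z$ of $X^\ast\otimes Y$. By (\ref{eq:bal}), $S_{X,Y}/(d_Xd_Y)$ is then a convex combination, with positive weights, of the roots of unity by which the double braiding acts on these summands.
\end{proof}

\begin{example}\label{ex:pointed}
A finite abelian group $A$ with a nondegenerate quadratic form $q$ defines a pointed modular fusion category $\C(A,q)$ \cite[Section 8.4]{EGNO}. With positive dimensions, its twists are the values of $q$. Any other spherical structure multiplies them by a character $A\to\{\pm1\}$.

The double $\mathcal{Z}(\Vect_{C_p})$ is $\C(C_p^2,q)$ with $q(x,y)=\zeta_p^{xy}$. Its set of twists is $\mu_p$ for every spherical structure; for $p=2$ this is because $q$ is not a character. Its Deligne powers form an infinite family of integral modular fusion categories with set of twists $\mu_p$. On the other hand, if $\omega\in H^3(C_p,\mathbb{C}^\times)$ is nontrivial, then $\mathcal{Z}(\Vect_{C_p}^\omega)$ is pointed with twists $\zeta_{p^2}^{ux^2+pxy}$ for some $u$ prime to $p$. These have orders $1$ and $p^2$.
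\end{example}

\subsection{The modular representation}\label{subsec:rep}

Fix a cube root $\gamma$ of $\xi$. Put $s:=S/\sqrt{D}$, and let $t$ be the diagonal matrix with entries $t_X:=\theta_X/\gamma$. These matrices are unitary and satisfy $s^4=1$ and
\begin{equation}\label{eq:sts}
sts=t^{-1}st^{-1},
\end{equation}
so they define a representation $\rho$ of $\SL_2(\mathbb{Z})$ on the space with orthonormal basis $e_X$, $X\in\Ob(\C)$. Set $n:=24N$ and $U:=(\mathbb{Z}/n\mathbb{Z})^\times$. For $a\in U$ let $\bar a$ be its inverse and $\sigma_a$ the automorphism $\zeta_n\mapsto\zeta_n^a$ of $\mathbb{Q}(\zeta_n)$.

By \cite[Theorem II and Section 4]{DLN}, $\rho$ factors through $\SL_2(\mathbb{Z}/n\mathbb{Z})$ and has entries in $\mathbb{Q}(\zeta_n)$. Moreover, for each $a\in U$ there are a permutation $X\mapsto aX$ of $\Ob(\C)$ and signs $\epsilon_a(X)$ such that
\begin{equation}\label{eq:galois}
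\sigma_a(s_{X,Y})=\epsilon_a(X)s_{aX,Y}=\epsilon_a(Y)s_{X,aY},\qquad t_{aX}=t_X^{a^2},
\end{equation}
and $\rho(\mathrm{diag}(a,\bar a))$ is a signed permutation matrix.

Write $n=p^en'$ with $p\nmid n'$. Since $\SL_2(\mathbb{Z}/n\mathbb{Z})=\SL_2(\mathbb{Z}/p^e\mathbb{Z})\times\SL_2(\mathbb{Z}/n'\mathbb{Z})$, we have factorizations $s=s_ps'$ and $t=t_pt'$ into unitary matrices, where $s_p,t_p$ commute with $s',t'$. Here $t_p$ is a power of $t$, and its diagonal entries are the $p$-primary parts of those of $t$.

\subsection{Finiteness theorems}\label{subsec:fin}

We use two results of \cite{BNRW}. There are finitely many modular fusion categories of each rank \cite[Theorem 3.1]{BNRW}, and every prime ideal dividing $D$ divides $N$ \cite[Theorem 3.9]{BNRW}. Each $d_X^2$ is a totally positive algebraic integer, so the mean of its conjugates is at least $1$. Thus the rank of $\C$ is at most the largest conjugate of $D$, and there are finitely many modular fusion categories of each dimension.

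We also use the $S$-unit theorem \cite[Theorem 1.1]{ESS}. If $\Gamma\subset\mathbb{C}^\times$ is a finitely generated group and $c_1,\ldots,c_m\in\mathbb{C}^\times$, then $c_1x_1+\cdots+c_mx_m=1$ has finitely many solutions in $\Gamma^m$ for which no nonempty subsum vanishes.

\subsection{Tannakian subcategories}\label{subsec:tan}

A symmetric fusion category is integral, and has a Tannakian subcategory of at least half its dimension \cite[Section 9.9]{EGNO}. Suppose that $\Rep(G)\subset\C$ is a Tannakian subcategory with trivial twists, or equivalently with positive dimensions. The de-equivariantization $\C_G=\bigoplus_{g\in G}\C_g$ is a faithfully graded braided $G$-crossed extension of a modular fusion category $\M$ of dimension $D/|G|^2$, and $\C\simeq(\C_G)^G$ \cite[Section 4.4]{DGNO}. If $\M\simeq\Vect$, then $\C_G\simeq\Vect_G^\omega$ and $\C\simeq\mathcal{Z}(\Vect_G^\omega)$ for some $\omega$.

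For a subgroup $H\subset G$, let $A\in\Rep(G)$ be the algebra of functions on $G/H$. The category of $A$-modules in $\C$ is $(\C_G)^H$. A module is local exactly when its degrees fix the coset $H$, so the local modules form the category
\begin{equation}
\C[H]:=\Big(\bigoplus_{h\in H}\C_h\Big)^H.
\end{equation}
It is modular, and the twist of a local module is that of its underlying object \cite[Theorems 1.17 and 4.5]{KO}. We will need three properties.
\begin{enumerate}
\item[(T1)] We have $\Theta(\C[H])\subset\Theta(\C)$. Conversely, if the image of $X\in\Ob(\C)$ in $\C_G$ has a nonzero component of degree $g$, then $\theta_X$ is a twist of $\C[\langle g\rangle]$. Indeed this component is a local summand of $A\otimes X$, and each of its simple summands contains $X$.
\item[(T2)] If $H$ is abelian, then $\C[H]$ is faithfully graded by $H$. If $X$ is simple of degree $h$ and $h$ has order $m$, then the twists of the objects $\chi\otimes X$, for characters $\chi$ of $H$, fill the coset $\theta_X\mu_m$.
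\item[(T3)] Braided $G$-crossed extensions of $\M$ are classified, compatibly with restriction to subgroups, by homotopy classes of maps from $BG$ to a space $B\mathrm{Pic}(\M)$ \cite[Theorem 7.12]{ENOh}. This space has $\pi_1$ and $\pi_2$ finite, $\pi_3=\mathbb{C}^\times$, and no higher homotopy groups \cite[Sections 4 and 7]{ENOh}. If the restriction of the map to $BH$ is null-homotopic, then $\C[H]\simeq\M\boxtimes\mathcal{Z}(\Vect_H)$ as braided categories.
\end{enumerate}

\section{Sets of twists}

\subsection{Basic results}

Although the set of twists is not closed under powers, it is closed under taking primary parts.

\begin{lemma}\label{lem:primary}
If $x\in\Theta(\C)$, then $x_p\in\Theta(\C)$ for every prime $p$.
\end{lemma}

\begin{proof}
Let $x=\theta_X$, and let $\Pi$ be the projection onto the eigenspace of $t_p$ containing $e_X$. Since $s_{X,\one}\neq0$, we have $0\neq\Pi se_\one=s'\Pi s_pe_\one$. Thus $\Pi s_pe_\one$ is an eigenvector of $t_p$ with eigenvalue $(t_X)_p$. As $t'$ commutes with $\Pi s_p$, it is also an eigenvector of $t'$ with eigenvalue $t_\one/(t_\one)_p$. Hence $t_\one x_p$ is an eigenvalue of $t$.
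\end{proof}

The case $X=Y=\one$ of the next lemma is the formula for higher Gauss sums in \cite{NSW}.

\begin{lemma}\label{lem:key}
Let $X,Y\in\Ob(\C)$, $j\in U$ and $k:=\bar\jmath$. Then
\begin{equation}\label{eq:key}
\sum_{Z\in\Ob(\C)}s_{X,Z}\,s_{Z,Y}\,\theta_Z^j=\gamma^{j+2k}(\theta_X\theta_Y)^{-k}\sigma_k(s_{X,Y}).
\end{equation}
\end{lemma}

\begin{proof}
Apply $\sigma_k$ to the $(X,Y)$ entry of (\ref{eq:sts}). By (\ref{eq:galois}), $\sigma_k(s_{X,Z}s_{Z,Y})=s_{X,kZ}s_{kZ,Y}$ and $\sigma_k(t_Z)=t_{kZ}^j$. After reindexing we obtain $\sum_Zs_{X,Z}s_{Z,Y}t_Z^j=(t_Xt_Y)^{-k}\sigma_k(s_{X,Y})$. Now substitute $t_Z=\theta_Z/\gamma$.
\end{proof}

Lemma \ref{lem:key} evaluates any sum weighted by a linear combination of the functions $\theta^j$ with $j\in U$. Roots of unity missing from $\Theta(\C)$ make certain indicator functions available as weights. Fix a set $J\subset U$ of representatives for $(\mathbb{Z}/N\mathbb{Z})^\times$.

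\begin{lemma}\label{lem:indicator}
For each $p\mid N$, let $B_p\subset\Theta(\C)$ be a set of twists of $p$-power order such that $x\mu_p\not\subset\Theta(\C)$ for all $x\in B_p$. There exist numbers $c_j$, depending only on $\Theta(\C)$ and the sets $B_p$, such that each $Nc_j$ is an algebraic integer and, for all $x\in\Theta(\C)$,
\begin{equation}
\sum_{j\in J}c_jx^j=\begin{cases}1&\text{if }x_p\in B_p\text{ for all }p\mid N,\\0&\text{otherwise.}\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Define an integer-valued function $f_p$ on the Sylow $p$-subgroup of $\mu_N$ as follows. In each coset $Q$ of $\mu_p$ which meets $B_p$, choose an element outside $\Theta(\C)$ and give it the value $-|Q\cap B_p|$. Let $f_p$ be $1$ on $B_p$ and $0$ on all remaining elements. By Lemma \ref{lem:primary}, the function $f(x):=\prod_pf_p(x_p)$ on $\mu_N$ has the required values on $\Theta(\C)$.

For each $p\mid N$, the sum of $f$ over any coset of $\mu_p$ is zero. Therefore the Fourier coefficient $c_j:=N^{-1}\sum_{x\in\mu_N}f(x)x^{-j}$ vanishes unless $j$ is prime to $N$.
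\end{proof}

\subsection{Sets containing no coset}

\begin{lemma}\label{lem:sunit}
Fix $N$, complex numbers $c_j$ for $j\in J$, and $b\in\mathbb{C}^\times$. Only finitely many modular fusion categories of exponent $N$ satisfy $\sum_{j\in J}c_j\tau_j/D=b$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:key} with $X=Y=\one$, the number $x_j:=\tau_j/D$ is a root of unity times a conjugate of $1/\sqrt{D}$. So it lies in the unit group of $\mathbb{Z}[\zeta_n,1/N]$, which is finitely generated. Choose a minimal subset of $J$ over which the sum of the $c_jx_j$ is $b$. It is nonempty and has no vanishing subsum. By the $S$-unit theorem some $x_j$ lies in a finite set independent of $\C$. As $|x_j|^{-2}$ is a conjugate of $D$, there are finitely many possibilities for $D$, and hence for $\C$.
\end{proof}

\begin{theorem}\label{thm:coset}
Let $\Theta$ be a finite set of roots of unity which contains no coset $x\mu_p$ for any prime $p$. Only finitely many modular fusion categories satisfy $\Theta(\C)\subset\Theta$.
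\end{theorem}

\begin{proof}
We may fix $\Theta(\C)$. Apply Lemma \ref{lem:indicator} with $B_p$ the set of all twists of $p$-power order. By Lemma \ref{lem:primary}, $\sum_jc_j\theta_X^j=1$ for all $X\in\Ob(\C)$. Hence $\sum_jc_j\tau_j=D$, and Lemma \ref{lem:sunit} applies.
\end{proof}

\section{Objects of trivial twist}

We now allow $\Theta(\C)$ to contain cosets of $\mu_p$, but not $\mu_p$ itself. The unit equation is then lost, and a large symmetric subcategory takes its place.

\subsection{A symmetric subcategory}

\begin{proposition}\label{prop:symm}
Let $\C$ be a weakly integral modular fusion category with $\mu_p\not\subset\Theta(\C)$ for all primes $p$. The $Y\in\Ob_1(\C)$ with $d_Y\in\mathbb{Z}$ are the simple objects of a symmetric fusion subcategory $\B$, and $D\leq(N|U|)^2\dim(\B)^2$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:indicator} with every $B_p=\{1\}$. With Lemma \ref{lem:key} this gives, for all $Y\in\Ob(\C)$,
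\begin{equation}\label{eq:boson}
\sum_{Z\in\Ob_1(\C)}s_{\one,Z}\,s_{Z,Y}=\sum_{j\in J}c_j\gamma^{j+2\bar\jmath}\,\theta_Y^{-\bar\jmath}\,\sigma_{\bar\jmath}(s_{\one,Y}).
\end{equation}
If $\theta_Y=1$ and $d_Y\in\mathbb{Z}$, the right-hand side is $d_Y$ times its value at $Y=\one$. Therefore
\begin{equation}
\sum_{Z\in\Ob_1(\C)}d_Z^2\,\frac{S_{Z,Y}}{d_Zd_Y}=\sum_{Z\in\Ob_1(\C)}d_Z^2,
\end{equation}
and $Y$ centralizes every $Z\in\Ob_1(\C)$ by Lemma \ref{lem:convex}. So these objects $Y$ generate a symmetric fusion subcategory $\B$ in which all twists are trivial. Since $\B$ is integral, it has no other simple objects.

As $d_Z^2\in\mathbb{Z}$, the sum $\sum_{a\in U}d_Z\sigma_a(d_Z)$ is $|U|d_Z^2$ if $d_Z\in\mathbb{Z}$ and is zero otherwise. Since $D\in\mathbb{Z}$, (\ref{eq:galois}) gives $\sigma_a(d_Z)=\pm\sqrt{D}\,s_{Z,a\one}$ with a sign independent of $Z$. Hence
\begin{equation}
|U|\dim(\B)=\sum_{a\in U}\sum_{Z\in\Ob_1(\C)}d_Z\sigma_a(d_Z)=D\sum_{a\in U}\pm\sum_{Z\in\Ob_1(\C)}s_{\one,Z}\,s_{Z,a\one}.
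\end{equation}
Evaluate the inner sums by (\ref{eq:boson}), noting that every conjugate of $s_{\one,a\one}$ is $\pm1/\sqrt{D}$. We find that $N|U|\dim(\B)/\sqrt{D}$ is an algebraic integer. Its square is a positive rational number, so it is at least $1$.
\end{proof}

\subsection{Weakly integral categories}

It remains to bound the finite group attached to $\B$. The next example shows the mechanism.

\begin{example}
The polynomial $x^3+y^3+z^3+x^2y+y^2z+z^2x+xyz$ takes the value $1$ at every nonzero point of $\mathbb{F}_2^3$. As an element of $H^3(C_2^3,\mathbb{F}_2)$ it defines a class $\omega\in H^3(C_2^3,\mathbb{C}^\times)$ which is nontrivial on all seven subgroups of order $2$. By (T1) and Example \ref{ex:pointed}, the twists of $\mathcal{Z}(\Vect_{C_2^3}^\omega)$ are $1$ and $\pm i$. This cannot be repeated for $C_2^4$, since a cubic form in four variables over $\mathbb{F}_2$ has a nontrivial zero.
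\end{example}

\begin{lemma}\label{lem:cohom}
Fix a prime $p$, integers $i,r\geq1$, and a group $A$ which is finite abelian or $\mathbb{C}^\times$. If $V$ is an elementary abelian $p$-group of sufficiently large rank, acting trivially on $A$, then every $\alpha\in H^i(V,A)$ restricts to zero on some subgroup of rank $r$.
\end{lemma}

\begin{proof}
First let $A=\mathbb{F}_p$. By induction on $r$, there are independent $v_1,\ldots,v_{r-1}\in V$ on whose span $\alpha$ vanishes. Let $W$ be a complement to this span, and for $w\in W$ let $\phi_w:C_p^r\to V$ send the standard basis to $v_1,\ldots,v_{r-1},w$. The ring $H^\ast(V,\mathbb{F}_p)$ is generated by the linear forms on $V$ and their Bocksteins. So the coordinates of $\phi_w^\ast\alpha\in H^i(C_p^r,\mathbb{F}_p)$ are polynomials in $w$ of degree at most $i$, and they vanish at $w=0$. If $\dim W>i\dim H^i(C_p^r,\mathbb{F}_p)$, the Chevalley-Warning theorem gives a nonzero common zero, as required.

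For general finite $A$ we induct on $|A|$. Choose $A'\subset A$ of prime index. The image of $\alpha$ in $H^i(V,A/A')$ vanishes on a subgroup of large rank, by the above if the index is $p$ and trivially otherwise. On that subgroup $\alpha$ comes from a class with coefficients in $A'$. Lastly, $H^i(V,\mathbb{C}^\times)\cong H^{i+1}(V,\mathbb{Z})$ is annihilated by $p$ by the K\"unneth formula, so each of its classes comes from $H^i(V,\mu_p)$.
\end{proof}

\begin{theorem}\label{thm:weak}
Let $\Theta$ be a finite set of roots of unity. There are infinitely many weakly integral modular fusion categories with $\Theta(\C)\subset\Theta$ if and only if $\mu_p\subset\Theta$ for some prime $p$.
\end{theorem}

\begin{proof}
If $\mu_p\subset\Theta$, use Example \ref{ex:pointed}. Otherwise we may fix $N$, and it suffices to bound the integer $D$. Let $\B$ be as in Proposition \ref{prop:symm}, and choose a Tannakian subcategory $\Rep(G)\subset\B$ with $2|G|\geq\dim(\B)$. The category $\M$ of Section \ref{subsec:tan} has integer dimension $D/|G|^2\leq(2N|U|)^2$. So there are finitely many possibilities for $\M$. We fix one and bound $|G|$.

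By (T1) and (T2) for cyclic subgroups, the order of each element of $G$ divides $N$. We claim the ranks of the elementary abelian $p$-subgroups $V\subset G$ are bounded as well. Consider the map $BV\to B\mathrm{Pic}(\M)$ from (T3). On the kernel of $V\to\pi_1$, which has bounded index, it lifts to the universal cover and defines a class of degree $2$ with coefficients in $\pi_2$. On a subgroup where this class vanishes it lifts to the $2$-connected cover $K(\mathbb{C}^\times,3)$, and defines a class of degree $3$ with coefficients in $\mathbb{C}^\times$. On a subgroup where this second class vanishes the map is null-homotopic.

If the rank of $V$ is large enough in terms of $p$ and $\M$, two applications of Lemma \ref{lem:cohom} thus give a subgroup $H$ of order $p$ with $\C[H]\simeq\M\boxtimes\mathcal{Z}(\Vect_H)$. Then $\mu_p\subset\Theta$ by Example \ref{ex:pointed} and (T1). This contradiction proves the claim.

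Hence the abelian subgroups of $G$ have bounded order. A maximal abelian normal subgroup $A$ of a Sylow subgroup $P$ is its own centralizer in $P$, so $|P|\leq|A|\,|\mathrm{Aut}(A)|$. Since every prime dividing $|G|$ divides $N$, the order of $G$ is bounded.
\end{proof}

\section{Twists of prime order}

\subsection{Weak integrality}

In this subsection $\C$ is an arbitrary modular fusion category with no twist of prime order.

\begin{lemma}\label{lem:24}
We have $\gamma^{24}=1$. In particular $\xi^8=1$, and $\theta_{aX}=\theta_X^{a^2}$ for all $a\in U$ and $X\in\Ob(\C)$.
\end{lemma}

\begin{proof}
Suppose $\gamma_p$ has order $p^b\nmid24$. Choose $a\in U$ congruent to $1$ modulo the part of $n$ prime to $p$, and congruent modulo the $p$-part of $n$ to
\begin{equation}
\begin{cases}2&\text{if }b=1,\text{ in which case }p\geq5,\\1+p^{b-1}&\text{if }b\geq2\text{ and }p\text{ is odd},\\1+2^{b-2}&\text{if }p=2,\text{ in which case }b\geq4.\end{cases}
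\end{equation}
Then $p^{b-1}$ exactly divides $a^2-1$, so the twist $\theta_{a\one}=\gamma^{1-a^2}$ has order $p$, a contradiction. The last claim follows from (\ref{eq:galois}), as $a^2\equiv1\pmod{24}$ for all $a\in U$.
\end{proof}

\begin{lemma}\label{lem:row}
Let $X\in\Ob(\C)$ be such that the $X$-row of $s$ is real, and put $v:=(s_{X,Z})_{Z\in\Ob_1(\C)}$. For all $a\in U$,
\begin{equation}\label{eq:inner}
v\cdot\sigma_a(v)=\frac{1}{|U|}\sum_{k\in U}\left(\xi^{\bar a}\theta_X^{-a-\bar a}\right)^k\sigma_k(s_{X,X}).
\end{equation}
If $a\equiv1\pmod{4}$ and $\theta_X^{2(a-1)^2}=1$, then $\sigma_a(v)=\pm v$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:primary}, no nontrivial twist has square-free order. The primitive $m$th roots of unity sum to zero when $m$ is not square-free, so the mean of $\theta_Z^j$ over $j\in U$ is the indicator function of $\Ob_1(\C)$. Average (\ref{eq:key}) over $j\in U$ with $Y=aX$, and multiply by $\epsilon_a(X)$. Since $j\equiv\bar\jmath\pmod{24}$, Lemma \ref{lem:24} and (\ref{eq:galois}) give
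\begin{equation}
v\cdot\sigma_a(v)=\frac{1}{|U|}\sum_{k\in U}\xi^k\theta_X^{-k(1+a^2)}\sigma_{ka}(s_{X,X}).
\end{equation}
Replacing $k$ by $k\bar a$ yields (\ref{eq:inner}).

We have $a+\bar a=2+\bar a(a-1)^2$. So under the stated conditions on $a$, $\xi^{\bar a}\theta_X^{-a-\bar a}=\pm\xi\theta_X^{-2}$. Every $k\in U$ is odd, hence comparing (\ref{eq:inner}) with the case $a=1$ shows $v\cdot\sigma_a(v)=\pm v\cdot v$. By Lemma \ref{lem:24} the map $Z\mapsto aZ$ preserves $\Ob_1(\C)$, so $\sigma_a(v)$ is a signed permutation of the real vector $v$ and has the same length. Equality in the Cauchy-Schwarz inequality now gives $\sigma_a(v)=\pm v$.
\end{proof}

\begin{theorem}\label{thm:cauchy}
Let $\C$ be a modular fusion category with no twist of prime order. Then $\C$ is weakly integral, $\Ob_1(\C)$ is the set of simple objects of a symmetric fusion subcategory $\B$, and either
\begin{enumerate}
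\item $\xi=1$ and $\dim(\C)=\dim(\B)^2$, or
\item $\xi=\zeta_8^{\pm1}$ and $\dim(\C)=2\dim(\B)^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $F$ be as in (\ref{eq:FP}). Its row is real, and $s_{F,\one}^{-2}=\FP(\C)$ by unitarity. Call $a\in U$ \emph{admissible} if $a\equiv1\pmod{4}$ and $\theta_F^{2(a-1)^2}=1$. By Lemma \ref{lem:row}, $\sigma_a$ fixes $\FP(\C)$ for admissible $a$. Since $|\sigma_a(\FP(X))|\leq\FP(X)$, this forces $\sigma_a(\FP(X))=\pm\FP(X)$ for all $X\in\Ob(\C)$. Thus $\sigma_{a^2}$ fixes the character $\FP$, which means $a^2F=F$. By Lemma \ref{lem:24},
\begin{equation}\label{eq:a4}
\theta_F^{a^4-1}=1\qquad\text{for all admissible }a.
\end{equation}

Suppose $(\theta_F)_p$ has order $p^b\nmid16$. If $p$ is odd, then $b\geq2$ by Lemma \ref{lem:primary}, and we take $a\equiv1+p^{b-1}$ modulo the $p$-part of $n$. If $p=2$, then $b\geq5$, and we take $a\equiv1+2^{b-3}$. In both cases let $a\equiv1$ modulo the part of $n$ prime to $p$. Then $a$ is admissible and $p^{b-1}$ exactly divides $a^4-1$, contradicting (\ref{eq:a4}). Hence $\theta_F^{16}=1$, and every $a\equiv1\pmod{4}$ is admissible. These $a$ and $-1$ generate $U$, so $\FP(\C)\in\mathbb{Z}$.

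Lemma \ref{lem:row} with $X=\one$ shows in the same way that $d_Z=s_{\one,Z}/s_{\one,\one}$ is rational for all $Z\in\Ob_1(\C)$. So $\Ob_1(\C)=\Ob(\B)$, with $\B$ as in Proposition \ref{prop:symm}. Lastly, by (\ref{eq:inner}) with $X=\one$ and $a=1$, the positive number $\dim(\B)/D$ is the mean of the conjugates of $\xi/\sqrt{D}$, and hence of its real part $r$. As $\xi^8=1$, we have $r^2\in\mathbb{Q}$. The mean would therefore vanish if $r$ were irrational. Thus $\dim(\B)/D=r$, i.e.\ $\dim(\B)=\mathrm{Re}(\xi)\sqrt{D}$, which leaves the two cases stated.
\end{proof}

\begin{theorem}\label{thm:orders}
Let $\Omega$ be a finite set of positive integers containing $1$. There are finitely many modular fusion categories whose twists all have orders in $\Omega$ if and only if $\Omega$ contains no prime.
\end{theorem}

\begin{proof}
If $\Omega$ contains a prime, use Example \ref{ex:pointed}. Otherwise every such category is weakly integral by Theorem \ref{thm:cauchy}, and Theorem \ref{thm:weak} applies.
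\end{proof}

\subsection{Characterization}

A weakly integral fusion category has a spherical structure with positive dimensions. For this structure Theorem \ref{thm:cauchy} can be made into a characterization, in terms of the pointed categories in Figure \ref{fig:local}.

\begin{figure}[H]
\centering
\begin{equation*}
\begin{array}{|c|c|c|c|}
\hline |A| & p & A & \text{Orders of the twists}\\\hline\hline
p^2 & \text{odd} & C_{p^2} & 1,\,p^2\\
p^2 & 2 & C_2^2,\text{ with twists }1,1,i,-i & 1,\,4\\\hline
2p^2 & \text{odd} & C_{2p^2} & 1,\,4,\,p^2,\,4p^2\\
2p^2 & 2 & C_8 & 1,\,4,\,16\\\hline
\end{array}
\end{equation*}
\caption{The modular $\C(A,q)$ with $|A|\in\{p^2,2p^2\}$ and no twist of prime order}
\label{fig:local}
\end{figure}

To verify Figure \ref{fig:local}, note that a nondegenerate form is the orthogonal sum of its restrictions to the Sylow subgroups, and on a cyclic group its values are read off from a generator. For odd $p$, a nondegenerate form on $C_p^2$ has a value of order $p$. On $C_4$ and $C_4\times C_2$, nondegeneracy forces $q(2x)=-1$ for $x$ of order $4$. On an elementary abelian $2$-group $q^2$ is a character, and if $q$ omits $-1$ then its kernel is isotropic. This is impossible on $C_2^3$, and on $C_2^2$ it forces the values $1,1,i,-i$.

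\begin{theorem}\label{thm:char}
Let $\C$ be a modular fusion category with positive dimensions. Then $\C$ has no twist of prime order if and only if one of the following holds.
\begin{enumerate}
\item $\C\simeq\mathcal{Z}(\Vect_G^\omega)$, where $\omega$ is nontrivial on every subgroup of $G$ of prime order.
\item $\C$ is the equivariantization of a braided $G$-crossed extension of a semion category $\C(C_2,q)$, and $\C[H]$ is pointed on a cyclic group for every subgroup $H\subset G$ of prime order.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\C$ has no twist of prime order, then the category $\B$ of Theorem \ref{thm:cauchy} has trivial twists and positive dimensions, so it is Tannakian. Thus for both directions we may assume that $\Rep(G)\subset\C$ and that $\M$ is $\Vect$ or a semion category.

We first check that $\C[H]$ is pointed when $H$ is cyclic. The only indecomposable module category over $\M$ is the regular one, so each $\C_h$ consists of sums of $\dim(\M)$ invertible objects. The invertible objects of $\bigoplus_{h\in H}\C_h$ form a central extension of $H$, which is abelian. The crossed braiding then shows that $H$ fixes each of them. As $H^2(H,\mathbb{C}^\times)=0$, the equivariantization is pointed.

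By Figure \ref{fig:local} and Example \ref{ex:pointed}, conditions (1) and (2) therefore say exactly that $\C[H]$ has no twist of prime order whenever $|H|$ is prime. This is necessary by (T1).

Conversely, suppose $\C$ has a twist of order $p$. By (T1) there is a cyclic subgroup $H$ with $\C[H]=\C(A,q)$, and $x\in A$ with $q(x)$ of order $p$. The degree $h$ of $x$ is nontrivial by (T1), since $\M$ has no twist of prime order. If $h$ has order $p$, then $\C[\langle h\rangle]$ has a twist of order $p$ by (T1). Otherwise $px$ has nontrivial degree and $q(px)=q(x)^{p^2}=1$. Some multiple of $px$ then has trivial twist and a degree $h'$ of prime order $\ell$, so $\mu_\ell\subset\Theta(\C[\langle h'\rangle])$ by (T1) and (T2). In either case the condition fails.
\end{proof}

\begin{example}
Let $G$ be a finite subgroup of $\mathrm{SU}(2)$. Then $H^3(G,\mathbb{C}^\times)$ is cyclic of order $|G|$, and a generator $\omega$ restricts to a generator on every subgroup. So $\mathcal{Z}(\Vect_G^\omega)$ has no twist of prime order. The cyclic groups show that the set $\Omega$ in Theorem \ref{thm:orders} must be assumed finite, and the binary icosahedral group shows that $G$ in Theorem \ref{thm:char} need not be solvable.
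\end{example}

\section{Modular fusion categories with few twists}\label{sec:few}

We return to the setting of \cite{few}. No assumption on dimensions is made in this section.

\subsection{Twists omitting an $N$th root of unity}

\begin{theorem}\label{thm:exp}
Let $N\geq2$. There are finitely many modular fusion categories of exponent $N$ with $\Theta(\C)\neq\mu_N$ if and only if $N$ is prime or $N=4$.
\end{theorem}

\begin{proof}
If $N$ is prime, apply Theorem \ref{thm:coset} to each proper subset of $\mu_N$.

The case $N=4$ involves at most three twists and is contained in \cite{few}; we include a short argument. Here $S$ has entries in $\mathbb{Q}(i)$, so $\C$ is integral by (\ref{eq:FP}). If $-1\notin\Theta(\C)$, Theorem \ref{thm:weak} applies. Otherwise, up to complex conjugation, $\Theta(\C)=\{1,-1,i\}$. Let $c:=\sum_{\theta_Z=i}d_Z^2=\mathrm{Im}(\tau_1)$. The indicator function of $i$ on $\Theta(\C)$ is $(\theta-\theta^{-1})/2i$, so Lemma \ref{lem:key} with $j=\pm1$ gives
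\begin{equation}
\sum_{\theta_Z=i}d_Z\,s_{Z,Y}=\mathrm{Im}(\tau_1\theta_Y^{-1})\,\frac{d_Y}{\sqrt{D}}.
\end{equation}
Sum the squares over $Y$. Since $s$ is unitary and $|\tau_1|^2=D$, we obtain $cD=c^2(D-c)+(D-c^2)c$. Hence $D=2c\leq2\sqrt{D}$, and $D\leq4$.

Now let $N\neq4$ be composite with least prime factor $p$, so that $N/p\geq3$. Put $M:=N/2$ if $N\equiv2\pmod{4}$ and $M:=N$ otherwise. The form $q(x)=\zeta_M^{x^2}$ is nondegenerate on $A:=C_M$ if $M$ is odd, and on $A:=C_{M/2}$ if $4\mid M$. For every $m\geq1$, the category $\C(A,q)\boxtimes\mathcal{Z}(\Vect_{C_p})^{\boxtimes m}$ has exponent $N$, and its twists fill the cosets $\zeta_M^{x^2}\mu_p$. The image of $\zeta_M$ generates $\mu_N/\mu_p$, and not every residue modulo $N/p$ is a square. So these twists form a proper subset of $\mu_N$.
\end{proof}

\subsection{Four twists}

\begin{theorem}\label{thm:four}
Let $\Theta$ be a set of at most four roots of unity. There are infinitely many modular fusion categories with $\Theta(\C)\subset\Theta$ if and only if $\Theta$ contains $\mu_2$ or $\mu_3$.
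\end{theorem}

\begin{proof}
One direction is Example \ref{ex:pointed}. Assume $\Theta$ contains no $\mu_p$; we may also assume $\Theta(\C)=\Theta$. By Theorems \ref{thm:coset} and \ref{thm:orders}, we are done unless $\Theta$ contains both a coset $x\mu_p$ and an element $\zeta$ of prime order $\ell$. By Lemma \ref{lem:primary} we may take $x$ of $p$-power order, and then all elements of $x\mu_p$ have order divisible by $p^2$. Hence $p=2$ and $\Theta=\{1,\zeta,x,-x\}$ with $\ell$ odd.

Let $b:=D^{-1}\sum_{\theta_Z=\zeta}d_Z^2>0$. Lemma \ref{lem:indicator} with $B_2=\{1\}$ and $B_\ell=\{\zeta\}$ gives $b=\sum_jc_j\tau_j/D$. By Lemma \ref{lem:sunit}, it suffices to show that $b$ takes finitely many values.

The matrix $t_\ell$ of Section \ref{subsec:rep} has two eigenvalues, $\lambda:=(t_\one)_\ell$ and $\lambda\zeta$. If $\Pi$ is the projection onto the second eigenspace, then $b=\|\Pi se_\one\|^2=\|\Pi s_\ell e_\one\|^2$. Decompose the representation generated by $s_\ell$ and $t_\ell$ orthogonally into irreducibles. The group is also generated by $t_\ell$ and $s_\ell t_\ell s_\ell^{-1}$, so the algebra it spans is generated by two orthogonal projections and the identity. Each constituent thus has dimension $1$ or $2$.

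On a constituent of dimension $1$, (\ref{eq:sts}) shows that $s_\ell=t_\ell^{-3}$ has odd order, so $s_\ell=1$. Such constituents contribute nothing to $b$. On a constituent of dimension $2$ the same argument gives $\det s_\ell=1$. There $s_\ell^2=\pm1$ is a scalar and $s_\ell$ is not, so $s_\ell^2=-1$. Let $u$ be a unit $\lambda$-eigenvector of $t_\ell$ in this constituent, and put $\beta:=\|\Pi s_\ell u\|^2$, which is nonzero by irreducibility. The absolute value of the $(u,u)$ entry of (\ref{eq:sts}) gives $|1-\beta+\beta\zeta|^2=1-\beta$, that is,
\begin{equation}
\beta=1-|1-\zeta|^{-2}.
\end{equation}
Therefore $b=\beta w$, where $w$ is the squared length of the projection of $e_\one$ to the constituents of dimension $2$. The $(\one,\one)$ entry of $s_\ell^2$ is $1-2w$. But $s_\ell^2$ is the image of a diagonal element of $\SL_2(\mathbb{Z}/n\mathbb{Z})$, so it is a signed permutation matrix. Hence $b\in\{\beta/2,\beta\}$.
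\end{proof}

\begin{note}\label{note:open}
We expect Theorem \ref{thm:weak} to hold for all modular fusion categories, but we have not proved this. By the results above, a counterexample would be an infinite family of categories of irrational Frobenius-Perron dimension with a common set of at least five twists. This set would contain an element of prime order and a coset of some $\mu_p$, but no $\mu_p$ itself.
\end{note}

\end{document}
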